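\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof -- }}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\un{{\bf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\ord{\operatorname{ord}}

\title{Birkhoff factorisation and the shape of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A centred random walk on $\ZZ$ with finitely many possible steps is shown to be
determined, up to dilation and reflection, by its probabilities of return to the
origin. This answers a question of Larsen, who had obtained the result for most
walks with the help of the classification of finite simple groups. It is enough
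to know these probabilities up to a rapidly decreasing error, or to know a number
of them which is quadratic in the size of the steps. The law of the first passage
time above the origin also determines the walk up to dilation, even in the
presence of a drift. The proofs rest on a Birkhoff factorisation, whose monodromy
generates a root system of type $A$. They do not use the classification.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A random walk $(Z_k)_{k\ge0}$ on $\ZZ$, starting at $0$ and with independent,
identically distributed, bounded steps, is described by the Laurent polynomial
\begin{equation}\label{eq:f}
f(z)=\sum_{j=-m}^{n}a_jz^j,\qquad a_j=\PP(Z_1=j).
\end{equation}
Its return probability $p_k=\PP(Z_k=0)$ is the constant term of $f^k$. A centred
walk comes back to the origin infinitely often, and an observer who only records
the times of these returns can almost surely compute all the $p_k$.

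This observer cannot tell $(Z_k)$ from $(cZ_k)$, for a nonzero rational number
$c$. Larsen \cite{La} has asked whether anything else is lost: can one hear the
shape of a random walk? He proved that most centred walks, in several senses of
the word, are determined by their return probabilities. His argument combines
Laplace's method with a Galois-theoretic analysis which depends on the
classification of finite simple groups. To our knowledge, the general case has
remained open.

We prove here that the answer is affirmative for all centred walks with bounded
steps (Theorem \ref{th:return}). For a walk with a drift and with steps of both
signs, the only further ambiguity is an exponential change of measure.

Our approach is suggested by the work of Menous, Novelli and Thibon \cite{MNT}.
They obtain Lie idempotents by taking the Birkhoff factorisation of the series
$\sigma_a=\sum_k a^kS_k$ of noncommutative symmetric functions, where $a$ is a
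Laurent series, and by extracting one coefficient from one of the factors. We take
$a=f$, and an alphabet reduced to one letter $1/\lambda$. The factorisation is
then that of Wiener--Hopf, Spitzer and Baxter \cite{Sp,Ba}. It cuts the set of
roots of $f(z)=\lambda$ into two parts, the large roots and the small ones.

This cut can be observed in two ways. The generating series of the $p_k$ is a sum
over the large roots. On the other hand, the value at infinity of any of its
analytic continuations tells how many roots have changed sides. By positivity, a
turn around the dominant singularity exchanges exactly one large root with one
small root. Their formal difference generates a lattice of type $A$, and comparing
the two observations gives its scalar product. The lattice then gives back $f$.

The expression of the factors in terms of the roots is classical (see \cite{BF}).
The analytic continuation of the series of constant terms is the method of
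Duistermaat and van der Kallen \cite{DvdK}, and permutation modules over the
monodromy group are the main tool in the polynomial and Laurent moment problems
\cite{PM,PPZ}. The idea of combining the dominant singularity with Galois theory
in the present question is Larsen's. The new step is the computation of the scalar
product, which removes the need to identify the group.

The same proof applies to the probabilities $q_k=\PP(Z_k>0)$, and shows that they
determine a walk with bounded steps of both signs up to a positive dilation
(Theorem \ref{th:passage}). This may be compared with Kwa\'snicki's theorem
\cite{Kw}, conjectured by Chaumont and Doney \cite{CD}, which recovers a walk from
the restrictions of the laws of the $Z_k$ to the positive half-line. That theorem
allows unbounded steps, whereas ours needs only the total masses of these
restrictions.

We then reduce the required data to their asymptotic behaviour (Theorem
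\ref{th:asympt}), or to a finite initial segment (Theorem \ref{th:finite}). The
paper ends with examples showing that Theorem \ref{th:return} fails for
exponential tails, for signed weights, and in dimension two.

\section{The Birkhoff factorisation of a Laurent polynomial}

\subsection{Conventions}
Unless otherwise stated, a Laurent polynomial is of the form \eqref{eq:f}, with
complex coefficients, $m,n\ge1$ and $a_{-m}a_n\neq0$. Its \emph{degree} is $m+n$.
We denote by $p_k(f)$ the constant term of $f^k$, and by $q_k(f)$ the sum of the
coefficients of the positive powers of $z$ in $f^k$. Their generating series are
\begin{equation}
P_f(\lambda)=\sum_{k\ge0}p_k(f)\lambda^{-k},\qquad
Q_f(\lambda)=\sum_{k\ge1}q_k(f)\lambda^{-k}.
\end{equation}

We say that $f$ is a \emph{step polynomial} if $a_j\ge0$ for all $j$, $f(1)=1$,
and the set $\{j\,|\,a_j\ne0\}$ generates the group $\ZZ$. It is \emph{centred} if
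$f'(1)=0$.

Dividing the steps of a walk by their greatest common divisor changes neither the
$p_k$ nor the $q_k$. Hence step polynomials represent all walks with bounded steps
of both signs. The only centred walk which is left out is the constant one, and it
is characterized by $p_1=1$.

\subsection{The two factors}
When $\lambda\to\infty$, the equation $f(x)=\lambda$ has $n$ \emph{large} roots,
of the order of $\lambda^{1/n}$, and $m$ \emph{small} roots, of the order of
$\lambda^{-1/m}$. Comparing zeros and leading coefficients, we get
\begin{equation}\label{eq:birk}
1-\frac{f(z)}{\lambda}
=C(\lambda)\prod_{x\ {\rm large}}\left(1-\frac zx\right)
\prod_{x\ {\rm small}}\left(1-\frac xz\right),
\end{equation}
where
\begin{equation}\label{eq:C}
C(\lambda)=\frac{(-1)^{n+1}a_n}{\lambda}\prod_{x\ {\rm large}}x .
\end{equation}
Under the specialisation $S_k\mapsto\lambda^{-k}$, the series $\sigma_f$ of
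\cite{MNT} becomes $(1-f/\lambda)^{-1}$, and \eqref{eq:birk} is its factorisation
$\sigma_f^+=\sigma_f^-\sigma_f$ into a polar and a regular part:
\begin{equation}
\sigma_f^+=\prod_{x\ {\rm small}}\left(1-\frac xz\right)^{-1},\qquad
\sigma_f^-=C(\lambda)\prod_{x\ {\rm large}}\left(1-\frac zx\right).
\end{equation}
We shall use the values of $\sigma_f^-$ at $z=0$ and at $z=1$. For a function $u$
of $\lambda$, write $\partial u=\lambda u'/u$.

\begin{proposition}\label{prop:PQ}
For large $\lambda$,
\begin{equation}\label{eq:exp}
C(\lambda)=\exp\Big(-\sum_{k\ge1}\frac{p_k(f)}{k\lambda^{k}}\Big),\qquad
\prod_{x\ {\rm large}}\Big(1-\frac1x\Big)
=\exp\Big(-\sum_{k\ge1}\frac{q_k(f)}{k\lambda^{k}}\Big),
\end{equation}
and
\begin{equation}\label{eq:PQ}
P_f=\sum_{x\ {\rm large}}\partial x,\qquad
Q_f=\sum_{x\ {\rm large}}\partial\Big(1-\frac1x\Big).
\end{equation}
\end{proposition}

\Proof
For large $\lambda$, the unit circle separates the small roots from the large
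ones, and $|f|<|\lambda|$ on it. On this circle, \eqref{eq:birk} gives, for a
suitable determination of $\log C$,
\[
-\sum_{k\ge1}\frac{f(z)^k}{k\lambda^k}
=\log C+\sum_{x\ {\rm large}}\log\Big(1-\frac zx\Big)
+\sum_{x\ {\rm small}}\log\Big(1-\frac xz\Big).
\]
The three terms on the right are the constant, positive and negative parts of this
Laurent series. The constant part, and the positive part evaluated at $z=1$, give
\eqref{eq:exp}. Applying $\partial$ and using \eqref{eq:C}, we obtain
\eqref{eq:PQ}.
\qed

\medskip
{\footnotesize
For the simple walk $f=(z+z^{-1})/2$, the large root is
$x=\lambda+\sqrt{\lambda^2-1}$, and
\[
\partial x=\frac{\lambda}{\sqrt{\lambda^2-1}}
=\sum_{j\ge0}\binom{2j}{j}(2\lambda)^{-2j}.
\]
}

\section{Monodromy of the factors}

\subsection{The action on the roots}\label{sec:action}
Let $f$ and $g$ be two Laurent polynomials. Let $\Sigma\subset\CC$ be the finite
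set formed by $f(1)$, $g(1)$ and the critical values of $f$ and $g$ on $\CC^*$.
Choose a real number $b$ such that $b>|v|$ for all $v\in\Sigma$, and set
\begin{equation}
\Gamma=\pi_1(\CC\setminus\Sigma,b).
\end{equation}
Let $X$ be the set of the $m+n$ germs $x(\lambda)$ at $b$ satisfying
$f(x)=\lambda$. The group $\Gamma$ acts on $X$ by analytic continuation, loops
being composed so as to give a left action. This action is transitive, since
$\CC^*\setminus f^{-1}(\Sigma)$ is connected.

Each germ can be continued along $[b,+\infty)$. We denote by $I\subset X$ the set
of those which become large roots. The corresponding sets for $g$ are denoted by
$J\subset Y$.

The two series of Proposition \ref{prop:PQ} will be treated together. We write
\begin{equation}\label{eq:H}
H_f=\sum_{x\in I}\partial\,h(x),
\end{equation}
where either $H=P$ and $h(z)=z$, or $H=Q$ and $h(z)=1-1/z$.

If $u$ is a linear combination of the germs $\partial\,h(x)$, let $\nu(u)$ be its
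limit as $\lambda\to+\infty$ along the real axis. The Puiseux expansions of the
roots at infinity give the following values of $\nu(\partial\,h(x))$:
\begin{equation}\label{eq:table}
\begin{array}{c|cc|c}
 & x\in I & x\notin I & \text{difference }\kappa\\ \hline
H=P & 1/n & -1/m & 1/m+1/n\\
H=Q & 0 & 1/m & -1/m
\end{array}
\end{equation}
In both cases, the value depends only on the side of the cut to which $x$ belongs,
and $\kappa\neq0$.

\subsection{Simple loops}
We say that $\tau\in\Gamma$ is \emph{simple} for $f$ if $I\setminus\tau I$ has
exactly one element $x_+$. Then $\tau I\setminus I$ also has exactly one element
$x_-$, and the variation of $H_f$ along $\tau$ is
\begin{equation}\label{eq:Delta}
\Delta_f:=H_f-\tau H_f=\partial\,h(x_+)-\partial\,h(x_-).
\end{equation}
Let $\un_I$ be the indicator function of $I$, and define for $\gamma\in\Gamma$
\begin{equation}\label{eq:chi}
\chi_I(\gamma)=\un_I(\gamma x_+)-\un_I(\gamma x_-).
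\end{equation}
By \eqref{eq:table}, $\nu(\gamma\Delta_f)=\kappa\,\chi_I(\gamma)$. As
$\chi_I(1)=1$, this gives the following statement.

\begin{lemma}\label{lem:chi}
If $\tau$ is simple for $f$, then $\nu(\Delta_f)\neq0$, and for all
$\gamma\in\Gamma$,
\begin{equation}
\chi_I(\gamma)=\frac{\nu(\gamma\Delta_f)}{\nu(\Delta_f)}.
\end{equation}
In particular, the function $\chi_I$ depends only on the germ $\Delta_f$.\qed
\end{lemma}

\subsection{The dominant singularity}
Suppose now that $f$ is a step polynomial. The function $s\mapsto f(e^s)$ has a
positive second derivative, and tends to $+\infty$ at both ends of the real line.
Thus $f$ attains its minimum on $(0,+\infty)$ at a unique point $r$, where
$f'(r)=0$ and $f''(r)>0$. We set $\rho=\rho_f=f(r)$. This is a point of $\Sigma$,
and $r=\rho=1$ if $f$ is centred.

By a \emph{turn around $\rho$}, we mean a loop which goes from $b$ to
$\rho+\varepsilon$ inside $\{|\lambda|>\rho\}\setminus\Sigma$, describes the
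circle of centre $\rho$ and radius $\varepsilon$ once, and returns to $b$ by the
same path. Here $\varepsilon>0$ is sufficiently small.

\begin{lemma}\label{lem:simple}
Let $f$ be a step polynomial. A loop contained in $\{|\lambda|>\rho\}$ preserves
$I$, and a turn around $\rho$ is simple for $f$.
\end{lemma}

\Proof
We have $|f|\le\rho$ on the circle $|z|=r$. Hence no root meets this circle as
long as $|\lambda|>\rho$. Along any path from $b$ in this region, the elements of
$I$ are therefore exactly the roots lying outside the circle. This proves the
first assertion.

If $|z|=r$ and $f(z)=\rho$, then
\[
\sum_ja_jr^j\big(1-\operatorname{Re}(z/r)^j\big)=0,
\]
so that $(z/r)^j=1$ whenever $a_j\ne0$. Since these $j$ generate $\ZZ$, we have
$z=r$. Thus the only root of $f(z)=\rho$ on the circle is $r$, and it is a double
root.

For $\lambda$ close to $\rho$, there are then two roots close to $r$, and each of
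the other roots stays strictly on one side of the circle. The former two are
\begin{equation}\label{eq:sqrt}
r\pm\sqrt{2(\lambda-\rho)/f''(r)}+O(\lambda-\rho).
\end{equation}
At $\lambda=\rho+\varepsilon$, one of them is outside the circle and the other one
is inside. They are exchanged when $\lambda$ goes around $\rho$. So exactly one
root leaves $I$.
\qed

\section{A root system of type $A$}

\subsection{Recovering a permutation action}
The definition of a simple element and that of $\chi_I$ make sense for any group
acting on a finite set with a distinguished subset $I$. The next result is the
main point of the proof.

\begin{proposition}\label{prop:roots}
Let a group $\Gamma$ act transitively on two finite sets $X$ and $Y$, and let
$I\subset X$, $J\subset Y$. Suppose that some $\tau\in\Gamma$ satisfies
$|I\setminus\tau I|=|J\setminus\tau J|=1$, and that the associated functions
$\chi_I$ and $\chi_J$ are equal. Then $X$ and $Y$ are isomorphic $\Gamma$-sets.
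\end{proposition}

\Proof
Endow $\ZZ^X$ with the scalar product for which the canonical basis $(e_x)$ is
orthonormal. It is invariant under $\Gamma$. The vector
\begin{equation}
\alpha=e_{x_+}-e_{x_-}=\un_I-\tau\un_I
\end{equation}
has two expressions. The first one gives $\<\gamma\alpha,\un_I\>=\chi_I(\gamma)$,
and the second one then gives
\begin{equation}\label{eq:gram}
\<\gamma\alpha,\alpha\>=\chi_I(\gamma)-\chi_I(\tau^{-1}\gamma).
\end{equation}
Let $\beta\in\ZZ^Y$ be defined in the same way. By \eqref{eq:gram} and invariance,
the families $(\gamma\alpha)_{\gamma\in\Gamma}$ and
$(\gamma\beta)_{\gamma\in\Gamma}$ have the same Gram matrix. As the scalar
products are positive definite, they satisfy the same linear relations. If $R_X$
and $R_Y$ are the lattices which they generate, there is therefore an equivariant
bijective isometry
\begin{equation}
\theta:R_X\longrightarrow R_Y,\qquad\theta(\gamma\alpha)=\gamma\beta .
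\end{equation}

Consider the graph on $X$ whose edges are the pairs $\{\gamma x_+,\gamma x_-\}$.
Its connected components, which we call blocks, are permuted transitively by
$\Gamma$, and so have a common size $s\ge2$. Summing along paths, we see that
$e_x-e_{x'}\in R_X$ whenever $x$ and $x'$ are in the same block. For $x\in X$, let
\begin{equation}
E(x)=\{\theta(e_x-e_{x'})\ |\ x'\ne x\ \text{in the block of}\ x\}.
\end{equation}
We have $E(\gamma x)=\gamma E(x)$. The $s-1$ elements of $E(x)$ are integral
vectors of squared length $2$ whose coordinates sum to $0$. They are thus of the
form $e_y-e_{y'}$. Call $y$ the head and $y'$ the tail of such a vector.

If $s=2$, let $\pi(x)$ be the head of the unique element of $E(x)$.

If $s\ge3$, any two distinct elements of $E(x)$ have scalar product $1$, so that
they have the same head or the same tail. Suppose that two of them, $e_y-e_{y'}$
and $e_y-e_{y''}$, have the same head. A third one with a different head would
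have both $y'$ and $y''$ as its tail, which is impossible. The same reasoning
applies to tails. Hence the supports of the elements of $E(x)$ have exactly one
common point, and we call it $\pi(x)$.

In both cases, $\pi:X\to Y$ is equivariant. It is onto, by transitivity.
Exchanging the roles of $X$ and $Y$, we get $|X|=|Y|$, and $\pi$ is a bijection.
\qed

\medskip
{\footnotesize
The vectors of squared length $2$ in $R_X$ form a root system with one component
$A_{s-1}$ for each block. For $f=(z^2+2z^{-1})/3$, the monodromy group is
${\mathfrak S}_3$ and the system is $A_2$. For a symmetric step polynomial, we have
$x_-=1/x_+$, the blocks are the pairs $\{x,1/x\}$, and the system is $A_1^n$.
\par}

\subsection{Recovering the polynomial}
We go back to the notation of Section \ref{sec:action}.

\begin{theorem}\label{th:rigid}
Let $f$ and $g$ be Laurent polynomials, and let $H$ be $P$ or $Q$. Suppose that
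some $\tau\in\Gamma$ is simple for both $f$ and $g$, and fixes the germ $H_f-H_g$.
Then there is $c\in\CC^*$ such that
\begin{equation}\label{eq:equiv}
g(z)=f(cz)\qquad\text{or}\qquad g(z)=f(c/z).
\end{equation}
If $f$ and $g$ are step polynomials, then $c>0$ and $f(c)=1$. If moreover $f$ is
centred, then $c=1$.
\end{theorem}

\Proof
The hypothesis says that $\Delta_f=\Delta_g$. By Lemma \ref{lem:chi},
$\chi_I=\chi_J$, and by Proposition \ref{prop:roots}, $X$ and $Y$ are isomorphic
$\Gamma$-sets. The unramified coverings of $\CC\setminus\Sigma$ defined by $f$ and
$g$ are thus isomorphic. An isomorphism is a biholomorphic map between complements
of finite sets in the Riemann sphere, so it extends to a M\"obius transformation
$u$ such that $g=f\circ u$. The poles of both $f$ and $g$ are $0$ and $\infty$.
Hence $u$ preserves $\{0,\infty\}$, which proves \eqref{eq:equiv}.

For step polynomials, comparison of the coefficients gives $c^j>0$ whenever
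$a_j\neq0$. These $j$ generate $\ZZ$, so that $c>0$. Finally $f(c)=g(1)=1$, and a
centred $f$ takes the value $1$ only once on $(0,+\infty)$.
\qed

\begin{corollary}\label{cor:step}
If two step polynomials satisfy $P_f=P_g$ or $Q_f=Q_g$, then $\rho_f=\rho_g$, and
the conclusions of Theorem \ref{th:rigid} hold.
\end{corollary}

\Proof
We may assume that $\rho_f\ge\rho_g$ in order to prove the first assertion. Let
$\tau$ be a turn around $\rho_f$. By Lemmas \ref{lem:simple} and \ref{lem:chi}, it
does not fix $H_f$. If we had $\rho_f>\rho_g$, it could be taken inside
$\{|\lambda|>\rho_g\}$, and would fix $H_g=H_f$. So $\rho_f=\rho_g$, and $\tau$ is
simple for both polynomials.
\qed

\section{Random walks}

\subsection{Return probabilities}
The substitutions \eqref{eq:equiv} do not change constant terms. Together with
Corollary \ref{cor:step}, this answers Larsen's question.

\begin{theorem}\label{th:return}
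Two step polynomials $f$ and $g$ satisfy $p_k(f)=p_k(g)$ for all $k$ if and only
if $g(z)=f(cz^{\pm1})$ for some $c>0$ such that $f(c)=1$.

In particular, two centred random walks $(Z_k)$ and $(Z'_k)$ on $\ZZ$ with bounded
steps have the same return probabilities if and only if $Z'_1$ has the law of
$dZ_1$ for some nonzero rational number $d$.\qed
\end{theorem}

A centred walk is recurrent, and the lengths of its excursions from $0$ are
independent and identically distributed. Their law determines the $p_k$. By the
law of large numbers, the set of return times of a single trajectory thus almost
surely determines the walk up to dilation and reflection.

The theorem also has a translation in representation theory.

\begin{corollary}
Let $V$ and $V'$ be faithful finite-dimensional complex representations of $U(1)$
with trivial determinant. If the spaces of invariants of $V^{\otimes k}$ and
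$V'^{\otimes k}$ have the same dimension for all $k$, then $V'$ is isomorphic to
$V$ or to its dual.
\end{corollary}

\Proof
The character of $V$ is $(\dim V)f$, where $f$ is a centred step polynomial, and
the given dimensions are $(\dim V)^kp_k(f)$. The series $P_f$ converges for
$|\lambda|>1$, and is singular at $1$ by Lemmas \ref{lem:simple} and
\ref{lem:chi}. Hence $\limsup p_k(f)^{1/k}=1$. It follows that $\dim V=\dim V'$,
and Theorem \ref{th:return} applies.
\qed

\subsection{First passage above the origin}
Let $T=\inf\{k\,|\,Z_k>0\}$. By the identity of Sparre Andersen
\cite[XII.7]{Fe},
\begin{equation}
1-\sum_{k\ge1}\PP(T=k)\,t^k=\exp\Big(-\sum_{k\ge1}q_k\frac{t^k}{k}\Big),
\end{equation}
so that the law of $T$ and the sequence $(q_k)$ determine each other.

\begin{theorem}\label{th:passage}
If two step polynomials satisfy $q_k(f)=q_k(g)$ for all $k$, then $f=g$. Thus a
random walk on $\ZZ$ with bounded steps of both signs is determined, up to a
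positive dilation, by the law of $T$.
\end{theorem}

\Proof
By Corollary \ref{cor:step}, we have \eqref{eq:equiv}, and a turn $\tau$ around
$\rho_f=\rho_g$ is simple for $f$ and $g$. Let $x_\pm$ and $y_\pm$ be the
corresponding roots. By \eqref{eq:exp},
\[
\prod_{x\in I}(1-1/x)=\prod_{y\in J}(1-1/y).
\]
Dividing this identity by its image under $\tau$, we get
\begin{equation}\label{eq:ratio}
\frac{1-1/x_+}{1-1/x_-}=\frac{1-1/y_+}{1-1/y_-}.
\end{equation}

If $g(z)=f(cz)$, then $y_\pm=x_\pm/c$, and \eqref{eq:ratio} reduces to
$(1-c)(x_+-x_-)=0$. Hence $c=1$.

If $g(z)=f(c/z)$, the map $x\mapsto c/x$ exchanges large and small roots, so that
$y_\pm=c/x_\mp$. Now \eqref{eq:ratio} reduces to $(x_+-x_-)(x_+x_--c)=0$. Hence
$g(x_+)=f(x_-)=f(x_+)$. Since $x_+$ is not constant, $g=f$.
\qed

\subsection{Asymptotic data}
Theorem \ref{th:rigid} involves only the variation of the generating series around
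one singularity. The hypotheses can be weakened accordingly.

\begin{theorem}\label{th:asympt}
Let $f$ and $g$ be centred step polynomials.

{\rm(i)} If $p_k(f)-p_k(g)=O(k^{-A})$ for every $A$, then $g(z)=f(z^{\pm1})$.

{\rm(ii)} If $q_k(f)-q_k(g)=O(k^{-A})$ for every $A$, then $g=f$.
\end{theorem}

\Proof
Here $\rho_f=\rho_g=1$, and a turn $\tau$ around $1$ is simple for both
polynomials. In the region $|\lambda|>1$, the continuation of $H_f-H_g$ is the sum
of its series. By hypothesis, this sum and each of its derivatives are bounded on
the interval $(1,2)$. As it is an algebraic function, it has a Puiseux expansion
at $1$, in which only nonnegative integral exponents can then occur. So it is
fixed by $\tau$, and Theorem \ref{th:rigid} gives $g(z)=f(z^{\pm1})$.

In case (ii), the equality $\Delta_f=\Delta_g$ shows that the two sides of
\eqref{eq:ratio} are proportional. By \eqref{eq:sqrt}, both tend to $-1$ when
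$\lambda$ goes to $1$ along the path defining $\tau$. Hence \eqref{eq:ratio}
holds, and we conclude as in Theorem \ref{th:passage}.
\qed

\subsection{Finitely many terms}
Theorems \ref{th:return} and \ref{th:passage} are made effective by the classical
method of bounding a multiplicity with a Wronskian (Fuchs' relation, see
\cite{BB}).

\begin{theorem}\label{th:finite}
Let $f$ and $g$ be step polynomials, and let $M$ be the sum of their degrees. In
Theorems \ref{th:return} and \ref{th:passage}, it is enough to assume the
equalities for $1\le k\le\binom{M+1}{2}$.
\end{theorem}

\Proof
Suppose that $H_f\neq H_g$, and let $K$ be the first index at which their
coefficients differ. We have to show that $K\le\binom{M+1}2$.

Let $V$ be the complex vector space spanned by the $M$ germs
$\lambda^{-1}\partial\,h(x)$, for $x\in X\sqcup Y$. It contains
$D=(H_f-H_g)/\lambda$. Let $\ell\le M$ be its dimension, and $W\ne0$ the Wronskian
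of a basis. A change of basis multiplies $W$ by a constant. Since $\Gamma$ acts on
$V$ through a finite group, some power of the algebraic function $W$ is
single-valued, hence rational. The orders of $W$ at the points of the Riemann
sphere are therefore well defined, and their sum is zero. They are nonnegative on
$\CC\setminus\Sigma$.

At infinity, the elements of $V$ are $O(\lambda^{-1})$, and
$D=O(\lambda^{-K-1})$. With a basis containing $D$, we find
\begin{equation}\label{eq:ordinf}
\ord_\infty W\ge K+\ell+\binom\ell2 .
\end{equation}

Let $v\in\Sigma$, and let $\delta_v$ be the total number of critical points of $f$
and $g$ above $v$, counted with multiplicity. Since $z^{m+1}f'(z)$ is a polynomial
of degree $m+n$ which does not vanish at $0$, and similarly for $g$, we have
$\sum_v\delta_v=M$. Continue the germs to a neighbourhood of $v$. The local
monodromy permutes $X\sqcup Y$ with $M-\delta_v$ cycles, so that its fixed
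subspace in $V$ has codimension at most $\delta_v$.

The generators of $V$ are logarithmic derivatives of algebraic functions, and so
have order at least $-1$ at $v$. The inequality is strict if $v\ne1$, for then
$h(x)$ has a finite nonzero limit. Thus the fixed elements are holomorphic if
$v\ne1$, and have at most a simple pole if $v=1$. The elements of $V$ which are
holomorphic at $v$ therefore form a subspace of some codimension $d_v$, with
$\sum_vd_v\le M+1$.

Take a basis of this subspace whose elements have distinct orders at $v$, and
complete it to a basis of $V$. We obtain
\begin{equation}\label{eq:ordv}
\ord_vW\ge\binom{\ell-d_v}{2}-d_v-\binom\ell2
=-\ell d_v+\binom{d_v}2\ge-\ell d_v .
\end{equation}
Adding up \eqref{eq:ordinf} and \eqref{eq:ordv} gives
\[
K\le\ell(M+1)-\binom{\ell+1}{2}=\sum_{i=1}^\ell(M+1-i)\le\binom{M+1}{2}.
\]
\qed

\medskip
{\footnotesize
For instance, among the centred walks whose steps lie in $[-L,L]$, the first
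$2L(4L+1)$ return probabilities determine the walk up to dilation and reflection.
\par}

\subsection{Complex coefficients}
In Theorem \ref{th:return}, the role of positivity is to provide a simple loop.
For complex coefficients, it suffices that each polynomial should have one.

\begin{proposition}\label{prop:complex}
Let $f$ and $g$ be Laurent polynomials such that $p_k(f)=p_k(g)$ for all $k$. If
each of them admits a simple loop, then \eqref{eq:equiv} holds.
\end{proposition}

\Proof
By \eqref{eq:H} and \eqref{eq:table},
\[
1-\nu(\gamma P_f)=\Big(\frac1m+\frac1n\Big)\,|I\setminus\gamma I| .
\]
The simple loops for $f$ are thus those at which the left-hand side takes its
least positive value. Since $P_f=P_g$, they are also simple for $g$, and Theorem
\ref{th:rigid} applies.
\qed

\subsection{Examples}
The following pairs have the same constant terms. They show that Theorem
\ref{th:return} needs each of its three assumptions: bounded steps, positivity,
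and dimension one.

\medskip
{\footnotesize
\noindent{\it Exponential tails.}
Let
\[
f=z^{-2}+z^{-1}+z+z^2,\qquad
g=z^{-1}+z+\frac{z}{(1-z)^2}=z^{-1}+2z+2z^2+3z^3+\cdots
\]
The series $g$ has a simple pole at $0$, like the series $a(z)$ of \cite{MNT}. For
small $w>0$, set $\lambda=g(w)$ and $u=w/(1-w)$. Expanding the product, one checks
that
\[
\lambda-f(z)=w^{-1}(1-uz-wz^2)(1-uz^{-1}-wz^{-2}),
\]
so that $C(\lambda)=1/(\lambda w)$ in \eqref{eq:birk}. On the other hand, by
Rouch\'e's theorem, $(1-g(z)/\lambda)/(1-w/z)$ is holomorphic and has no zero in
$|z|\le1/2$. Its value at $0$ is also $1/(\lambda w)$. Taking logarithms as in
Proposition \ref{prop:PQ}, we see that $f^k$ and $g^k$ have the same constant term
for all $k$. The first values are $1,0,4,6,36$.

Now $g=2+y+1/y$ with $y=(1-z)^2/z$. So $g$ attains its minimum $4$ on $(0,1)$ at
$r=(3-\sqrt5)/2$. Therefore $g(rz)/4$ defines a centred walk with unbounded steps
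and an exponential tail, whose return probabilities are those of the walk with
steps uniformly distributed on $\{\pm1,\pm2\}$.

\medskip
\noindent{\it Signed weights.}
Let
\[
f=z^{-1}+2z+z^3=z^{-1}(1+z^2)^2,\qquad
g=z^{-3}-z^{-1}-z+z^3=(z-z^{-1})^2(z+z^{-1}).
\]
The odd powers of $f$ and $g$ have no constant term. For the even ones, Euler's
beta integral gives
\[
p_{2j}(g)=\frac1{2\pi}\int_0^{2\pi}(2\sin t)^{4j}(2\cos t)^{2j}\,dt
=\frac{(4j)!}{j!\,(3j)!}=p_{2j}(f).
\]
Here $f/4$ is a step polynomial, and the degrees are different. So neither Theorem
\ref{th:return} nor Proposition \ref{prop:complex} remains true if its hypothesis
is imposed on only one of the two polynomials.

\medskip
\noindent{\it Dimension two.}
Mutations of Laurent polynomials preserve the constant terms of powers
\cite{ACGK}. A standard example leads to
\[
f=\frac13\Big(z_1+z_2+\frac1{z_1z_2}\Big),\qquad
g=\frac13\Big(2z_2+\frac{(1+z_1)^2}{4z_1z_2^2}\Big).
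\]
These are centred walks on $\ZZ^2$, with three and four possible steps
respectively. Both can be at the origin only at times $3j$, and both are then
there with probability $(3j)!/(27^j\,j!^3)$.
\par}

\end{document}
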